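\documentclass[prd,tightenlines,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\W}{\mathrm{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Finite quantum-gravity corrections for arbitrary states of inflationary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the corrections that the Wheeler--DeWitt equation of a perturbed de Sitter universe implies for an arbitrary initial state of the perturbations, with unitary evolution and without truncating the correction term. For the usual Mukhanov--Sasaki constraint we obtain the power spectrum of a mode in closed form, and we trace its late-time logarithm to a quartic potential that general relativity does not contain. For the constraint written in the unrescaled perturbations we prove that all correlators of the exact solutions freeze, and that the Born--Oppenheimer expansion holds to every order uniformly up to infinite scale factor. We then give the finite first-order correction to all correlators, for any state of finitely many coupled modes. For a single mode with excitation number $N$, the vacuum spectrum is multiplied by $2N+1-\frac34(2N^2+2N+1)H^2/(m_{\rm P}^2k^3)$, so that the correction suppresses power.
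\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of gravity can be tested only where it changes a prediction, and the power spectra generated during inflation are among the few places where this might happen. In quantum geometrodynamics the change can be calculated. A Born--Oppenheimer expansion of the Wheeler--DeWitt equation reproduces quantum field theory on a classical background and gives, at the next order, a corrected Schr\"odinger equation \cite{KS91}. For perturbations in their vacuum, this leads to a relative correction proportional to $H^2/(m_{\rm P}^2k^3)$ \cite{KK12,KTV13,BKK16}; see \cite{CKM23} for a review. Corrections due to the width of a background wave packet \cite{STV26} are a separate effect, which we do not consider.

Brizuela, Kiefer, Kr\"amer and Robles-P\'erez \cite{BKKR19} extended the calculation to number eigenstates. They found that the vacuum spectrum is multiplied by
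\be\label{old}
(2N+1)\left[1+(2N+1)\,\frac{H^2}{m_{\rm P}^2k^3}\,\beta_N\right],
\ee
with $\beta_N\approx0.9876$ for even $N$ and $\beta_N\approx0.104$ for odd $N$. To obtain this, they kept only the real part of the correction term and expanded it to second order in the mode amplitude. The resulting equation depends nonlinearly on the uncorrected state, and general superpositions, coherent states and non-Gaussianities were left open.

Two later developments are close to our work. Chataignier and Kr\"amer \cite{CK21} showed that the complete correction term is unitary in a suitable inner product. Their vacuum spectrum contains a logarithm that grows at late times, so it has no limit and puts the expansion itself in doubt. Brizuela and de Le\'on \cite{BdL21}, building on \cite{BM19}, treated excited states with a moment expansion truncated at fourth order, and found that the other modes contribute at the same order as the self-interaction. Both calculations use the Mukhanov--Sasaki form of the constraint.

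In this article we solve the unitary problem for every initial state and resolve the question of the logarithm. We show that it is caused by the use of the background equations in passing to the Mukhanov--Sasaki variable. Without that step, the exact solutions freeze and the expansion is uniformly valid to all orders. This allows us to replace \eqref{old} by a finite formula that holds for any state and includes the coupling between modes. As in the works above, the modes interact only through the quantized scale factor, and our results are statements about this model.

The article has the following structure. Section II derives the corrected dynamics and its invariants. Section III gives the power spectrum for an arbitrary state of a Mukhanov--Sasaki mode. Section IV identifies the origin of the logarithm and states the results on exact solutions. The finite spectra and the non-Gaussianities are computed in Section V, and Section VI contains our conclusions. Two appendices supply the integrals and the proofs.

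\section{The corrected invariants}

We consider a flat universe with compact spatial sections and a constant inflaton potential, which corresponds to a Hubble parameter $H$. We set $\hbar=c=1$ and $\kappa:=m_{\rm P}^{-2}=4\pi G/3$. The coordinate size $\mathfrak L$ of the sections is absorbed as in \cite{BKK16}, so that wave numbers are dimensionless. The index $j$ runs over a finite set of real scalar or tensor modes with wave numbers $k_j>0$. The Wheeler--DeWitt equation is
\be\label{wdw}
\left[\frac{\kappa}{2a}\,\partial_a\, a\,\partial_a+\frac{V}{2\kappa}+\cH\right]\Psi=0,\qquad V:=H^2a^4 .
\ee
We will need two forms of the Hamiltonian of the perturbations,
\begin{align}
\cH_v&=\frac12\sum_j\left[-\partial_{v_j}^2+(k_j^2-2H^2a^2)\,v_j^2\right],\label{Hv}\\
\cH_\varphi&=\frac12\sum_j\left[-a^{-2}\,\partial_{\varphi_j}^2+k_j^2a^2\varphi_j^2\right].\label{Hphi}
\end{align}
The first is the Mukhanov--Sasaki form used in \cite{BKKR19,CK21,BdL21}. The second uses unrescaled perturbations, as in \cite{HH85}. On the classical background they describe the same system, with $v_j=a\varphi_j$.

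\subsection{Unitary evolution}

Let $\eta:=-1/(Ha)$ and $T:=Ha^3/(3\kappa)$, so that $dT/d\eta=V/\kappa$. In terms of $u:=\sqrt T\,\Psi$, Eq.~\eqref{wdw} reads
\be\label{osc}
\partial_T^2u+\Omega^2u=0,\qquad \Omega^2:=1+\frac{1}{4T^2}+\frac{2\kappa\cH}{V}.
\ee
We write $u=e^{-iT}\chi$ and denote $\partial_\eta$ by a prime. This gives the exact equation
\be\label{exact}
i\chi'=\cH\chi+\frac\kappa2\,\cR\chi,\qquad
\cR:=\partial_\eta\frac1V\partial_\eta+\frac{9}{4a^2}.
\ee
Expectation values at given $a$ are taken with the Klein--Gordon density
\be\label{rho}
\rho:=\re\left[\overline\chi\left(\chi+\frac{i\kappa}{V}\chi'\right)\right],\qquad
\rho'=2\im(\overline\chi\,\cH\chi),
\ee
whose integral over the mode amplitudes is conserved. The second relation follows by multiplying \eqref{exact} by $\overline\chi$ and taking the imaginary part.

The Born--Oppenheimer series $\chi=\sum_l\kappa^l\chi_l$, which describes an expanding universe, is defined by
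\be\label{series}
i\chi_l'=\cH\chi_l+\tfrac12\cR\chi_{l-1},\qquad \chi_{-1}=0 .
\ee
To first order we may use $\chi'=-i\cH\chi$ inside $\cR\chi$. Up to a c-number, which changes only a phase, the correction term becomes $-\frac\kappa2[\cH^2/V+i(\cH/V)']\chi$, as in \cite{KS91}. Following \cite{Lam95,CK21}, we remove its anti-Hermitian part by defining $\psi:=(1+\kappa\cH/2V)\chi$. Then
\be\label{unitary}
i\psi'=(\cH+K)\psi,\qquad K:=-\frac{\kappa H^2}{2}\,\eta^4\cH^2 ,
\ee
and $\int O\rho=\langle\psi|O|\psi\rangle$ for any function $O$ of the amplitudes, both up to terms of order $\kappa^2$. Equation \eqref{unitary} is linear in the state, so all states can be treated at once.

\subsection{Invariant states}

In the interaction picture the modes are
\be\label{modes}
v_j=\frac{b_jf(\tau_j)+b_j^\dagger\overline{f}(\tau_j)}{\sqrt{2k_j}},\qquad
f(\tau)=\Big(1-\frac i\tau\Big)e^{-i\tau},
\ee
where $\tau_j:=k_j\eta=:-\xi_j$ and $[b_i,b_j^\dagger]=\delta_{ij}$. The operators $\hat N_j=b_j^\dagger b_j$ are the Lewis--Riesenfeld invariants \cite{LR69} whose eigenstates are used in \cite{BKKR19}. To first order, the general solution of \eqref{unitary} is
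\be\label{sol}
\psi_I(\eta)=[1-i\cG(\eta)]\,\psi_{\rm in},\qquad \cG'=K ,
\ee
and the corrected invariants are $\hat N_j-i[\cG,\hat N_j]$.

The constant of integration in $\cG$ determines which solution carries a given label $\psi_{\rm in}$. The operator $K$ is a sum of terms proportional to $\eta^me^{-i\lambda\eta}$, and we fix the constant term by term.

For $\lambda\neq0$ we take the primitive that behaves at early times as $e^{-i\lambda\eta}$ times a series of powers. Any other choice would add oscillations to the Schr\"odinger-picture coefficients of the invariants as $\eta\to-\infty$. This is therefore the analogue of the adiabatic condition in \cite{BKKR19}. For the vacuum it is the usual $i\varepsilon$ prescription.

For $\lambda=0$ we take $\eta^{m+1}/(m+1)$; the case $m=-1$ does not occur. These terms conserve the total number of quanta of each wave number. For one mode they give the state $|N\rangle$ a phase proportional to $(N+\frac12)^2$ that grows as $\xi^5$ at early times, and $\psi_{\rm in}$ is the state with this phase removed. The convention is immaterial for density matrices that are functions of those total numbers. It also excludes no state, since a state prescribed at a finite time $\eta_i$ corresponds to $\psi_{\rm in}=[1+i\cG(\eta_i)]\psi_I(\eta_i)$.

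It is convenient to represent operators by their Weyl symbols \cite{Moyal49}. For each mode we write $b=(X+iP)/\sqrt2$ and
\be
n:=|b|^2,\qquad S:=b^2=R+iD,
\ee
so that $R=(X^2-P^2)/2$ and $D=XP$. We denote by $\langle\cdot\rangle_\W$ the average with the Wigner function of the initial state. This state may be pure or mixed, provided that the moments below exist. Since $\cH$ is quadratic, the symbol of its square is the square of its symbol plus an irrelevant c-number.

The normalized amplitude $Q:=k^{3/2}\eta\,v=-k^{3/2}\varphi/H$ of a mode has the symbol
\be\label{Q0}
Q_0=(\cos\tau+\tau\sin\tau)P+(\tau\cos\tau-\sin\tau)X ,
\ee
which tends to $P$ at late times. The commutator with a quadratic operator is given exactly by the Poisson bracket. Hence \eqref{sol} implies
\be\label{master}
\langle Q^2\rangle=\langle Q_0^2+2Q_0\,\delta Q\rangle_\W,\qquad \delta Q:=\{Q_0,\cG\}.
\ee
With the slow-roll parameter $\epsilon$, the scalar and tensor power spectra are \cite{BKK16}
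\be\label{spectra}
{}^{\rm S}\mathcal P=\frac{GH^2}{\pi\epsilon}\,2\langle Q^2\rangle,\qquad
{}^{\rm T}\mathcal P=\frac{16GH^2}{\pi}\,2\langle Q^2\rangle .
\ee
The uncorrected vacuum has $2\langle Q^2\rangle\to1$. We abbreviate
\be
g:=\frac{H^2}{m_{\rm P}^2k^3},\qquad w(\tau):=(1+2i\tau)e^{-2i\tau}.
\ee

\section{Power spectra for an arbitrary state of a Mukhanov--Sasaki mode}

In this section we take a single mode with $\cH=\cH_v$, which is the setting of \cite{BKKR19}. We expand to first order in $g$ at fixed $\xi$ and then omit terms that vanish as $\xi\to0$. Inserting \eqref{modes} into \eqref{Hv} gives
\be\label{Y}
Y:=\frac{\tau^4\cH_v}{k}=\mu\,n+\frac12\re(wS),\quad \mu:=\tau^4-\tau^2-\frac12,
\ee
and thus $\cG=-\frac g2\int^\tau Y^2\tau^{-4}d\tau$. This integral is evaluated in Appendix A. With $\ell:=\gamma_{\rm E}+\ln2\xi$, where $\gamma_{\rm E}$ is Euler's constant, its late-time form is
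\begin{align}
\cG={}&gP^4\Big(\frac{1}{24\tau^3}+\frac1{2\tau}\Big)
-\frac{\pi g}{24}\big(X^4+6X^2P^2-3P^4\big)\nonumber\\
&-\frac g2\Big(\frac23\ln2-\frac16\Big)X^3P\nonumber\\
&-\frac g2\Big(\frac{53}{18}-\frac23\ln2-\frac43\ell\Big)XP^3 .\label{Gv}
\end{align}
The poles do not depend on $X$. They enter $\delta Q$ only through the term $-\tau^3X/3$ of $Q_0$, and contribute $-gP^3/18$. Adding $-\partial_X\cG$, we find
\begin{align}
\delta Q=\frac g2\Big[&\frac\pi3\big(X^3+3XP^2\big)+\Big(2\ln2-\frac12\Big)X^2P\nonumber\\
&+\Big(\frac{17}{6}-\frac23\ln2-\frac43\ell\Big)P^3\Big].\label{dQv}
\end{align}
We insert this into \eqref{master} and use $P^2=n-R$ and $X^2=n+R$. The result for an arbitrary state is
\begin{align}
\langle Q^2\rangle={}&\langle n\rangle_\W-\re\langle S\rangle_\W+g\,c_0\langle n^2\rangle_\W\nonumber\\
&+g\re\big[c_2\langle nS\rangle_\W+c_4\langle S^2\rangle_\W\big],\label{general}
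\end{align}
where
\begin{align}
c_0&=4-2\ell,\nonumber\\
c_2&=\tfrac83\ell+\tfrac43\ln2-\tfrac{17}{3}-\tfrac{4\pi i}{3},\label{cv}\\
c_4&=-\tfrac23\ell-\tfrac43\ln2+\tfrac53+\tfrac{\pi i}{3}.\nonumber
\end{align}
For a superposition $\psi_{\rm in}=\sum_NC_N|N\rangle$, and with $s_N:=\sqrt{(N+1)(N+2)}$, symmetric ordering gives
\begin{align}
\langle n\rangle_\W&=\textstyle\sum_N(N+\frac12)|C_N|^2,\nonumber\\
\langle S\rangle_\W&=\textstyle\sum_Ns_N\,\overline C_NC_{N+2},\nonumber\\
\langle n^2\rangle_\W&=\textstyle\sum_N(N^2+N+\frac12)|C_N|^2,\label{moments}\\
\langle nS\rangle_\W&=\textstyle\sum_N(N+\frac32)s_N\,\overline C_NC_{N+2},\nonumber\\
\langle S^2\rangle_\W&=\textstyle\sum_Ns_Ns_{N+2}\,\overline C_NC_{N+4}.\nonumber
\end{align}
This settles the case of a generic linear combination, which was left open in \cite{BKKR19}.

For a number eigenstate, Eq.~\eqref{general} reduces to
\be\label{number}
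2\langle Q^2\rangle=2N+1+g\,c_0\,(2N^2+2N+1).
\ee
At $N=0$ the relative correction is $g(4-2\gamma_{\rm E}-2\ln2\xi)$. This agrees with Eq.~(158) of \cite{CK21}, which was derived from an ansatz for the wave function.\footnote{Adiabatic excited states of this constraint were also treated in \cite{BdL21}. We have not compared the results term by term and claim no priority for the special case \eqref{number}.}

In contrast to \eqref{old}, Eq.~\eqref{number} does not distinguish even from odd $N$. That distinction arises from expanding $\cH^2\psi_N/\psi_N$ around $v=0$, where the odd eigenfunctions $\psi_N$ have a node. The dependence on $N$ in \eqref{old} is instead that of a thermal state. For mean occupation $\bar N$ one has $\langle n^2\rangle_\W=2(\bar N+\frac12)^2$, so the relative correction is $gc_0(2\bar N+1)$.

By \eqref{dQv}, the logarithmic part of $\langle Q^2\rangle$ is $-\frac43g\langle P^4\rangle_\W\ln\xi$. Since $\langle P^4\rangle_\W>0$, no choice of initial state removes it.

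\section{Origin and removal of the logarithm}

\subsection{A spurious potential}

For one mode, the classical constraint behind \eqref{wdw} and \eqref{Hv} is
\be
C=-\frac\kappa2p_a^2+\frac12p_v^2+\frac{H^2}{2\kappa}\big(a^4-2\kappa a^2v^2\big)+\frac12k^2v^2 .
\ee
In the region $\sqrt\kappa\,|v|<a$ we introduce the hyperbolic coordinates that relate minimally and conformally coupled fields \cite{Bek74},
\be
a=\tilde a\cosh\theta,\qquad \sqrt\kappa\,v=\tilde a\sinh\theta,\qquad \theta=\sqrt\kappa\,\tilde\varphi .
\ee
Since $\cosh^4\theta-2\cosh^2\theta\sinh^2\theta=1-\sinh^4\theta$, we obtain without approximation
\begin{align}
C={}&-\frac\kappa2p_{\tilde a}^2+\frac{H^2\tilde a^4}{2\kappa}+\frac{p_{\tilde\varphi}^2}{2\tilde a^2}
+\frac{k^2\tilde a^2}{2\kappa}\sinh^2\theta\nonumber\\
&-\frac{H^2\tilde a^4}{2\kappa}\sinh^4\theta .\label{tilde}
\end{align}
To quadratic order in $\tilde\varphi$, this is the constraint with $\cH_\varphi$. The last term, however, is a potential $-\frac12\kappa H^2\tilde\varphi^4+\dots$ that survives at $k=0$. It has the same order in $\kappa$ as the correction $K$.

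This potential accounts for the whole logarithm. Per unit $\tau$, it adds $-\frac g2(Q_0/\tau)^4$ to the interaction Hamiltonian. The coefficient of $1/\tau$ in this expression is $\frac23gXP^3$, which is exactly the coefficient of $\ell$ in \eqref{Gv}. The mode thus rolls off a quartic hilltop after leaving the Hubble radius. In Appendix A we check that \eqref{tilde} also reproduces all the constants in \eqref{dQv}.

General relativity has no such potential. Write the spatial metric as $a^2e^{h}$ with $h$ transverse and traceless \cite{Mal03}. Because $\det e^h=1$, the cosmological term does not contain $h$, and the remaining $h$-dependence of the action is proportional to
\be
\frac{a^3}{4\mathcal N}\,{\rm tr}\big(e^{-h}\partial_te^{h}\big)^2+\mathcal N a\,{}^{(3)}\!R[e^h],
\ee
where $\mathcal N$ is the homogeneous lapse. Every term contains derivatives of $h$. The quadratic part gives \eqref{Hphi}, with $\varphi=h^{+,\times}/\sqrt{12\kappa}$, and no background equation is needed. The same is true for the fluctuations of an inflaton with a constant potential.

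To arrive at \eqref{Hv}, one must in addition replace $a''/a$ by its background value $2H^2a^2$. This is harmless at order $\kappa^0$, but Eq.~\eqref{tilde} shows that it introduces a potential at order $\kappa$. We therefore adopt $\cH_\varphi$ from now on.

It is known that background equations should be avoided when the background is quantized \cite{PP07}, and that classically equivalent parametrizations can then give different spectra \cite{CMP}. The new point here is that this step is the source of the logarithm of \cite{CK21}.

\subsection{Freezing of the exact solutions}

Removing a logarithm at first order leaves open whether others appear at higher orders. For $\cH=\cH_\varphi$ they do not. Fix $\eta_i<0$ and a polynomial $O(\varphi)$, and let all initial data be Schwartz functions of the amplitudes, that is, smooth and rapidly decreasing. In Appendix B we prove the following two statements.

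(i) \emph{For every $\kappa>0$ and every solution of the exact equation \eqref{exact}, the correlator $\int O\rho$ has a finite limit as $a\to\infty$, which it approaches with an error of order $a^{-2}$.}

(ii) \emph{Let $\chi^{[m]}=\sum_{l\le m}\kappa^l\chi_l$ be the Born--Oppenheimer series \eqref{series}, with $\kappa$-independent values $\chi_l(\eta_i)$, and let $\rho^{[m]}$ be its density \eqref{rho}. Then $\int O\rho^{[m]}$ is a polynomial in $\kappa$ whose coefficients are smooth in $\eta$ up to and including $\eta=0$. If $\chi$ is the exact solution with the same Cauchy data as $\chi^{[m]}$ at $\eta_i$, then}
\be\label{uniform}
\left|\int O\rho-\int O\rho^{[m]}\right|\le C\,\kappa^{m+1}
\ee
\emph{for all $\eta_i\le\eta<0$ and $0<\kappa\le\kappa_0$, with $C$ independent of $\eta$ and $\kappa$.}

Here $\kappa_0$ is any fixed number. The constant $C$ may depend on $\kappa_0$, $m$, $O$, $H$, $\eta_i$, the set of modes and the data.

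By (ii), the limit $a\to\infty$ can be taken order by order. For a Schwartz function $\psi_{\rm in}$, choose the data at $\eta_i$ according to \eqref{sol}. The formulas of the next section then give the frozen correlators of an exact solution of the Wheeler--DeWitt equation, up to an error of order $\kappa^2$.

\section{Finite power spectra for coupled modes}

\subsection{General state}

We now allow any finite number of modes. In the interaction picture, $\cH_\varphi=\frac12\sum_j[(v_j'+v_j/\eta)^2+k_j^2v_j^2]$. Using $df/d\tau+f/\tau=-ie^{-i\tau}$ and writing $w_j=w(\tau_j)$, we find
\be\label{Kphi}
K=-\frac{\kappa H^2}{2}\bigg\{\sum_j\frac{1}{k_j}\Big[\Big(\tau_j^2+\frac12\Big)n_j-\frac12\re(w_jS_j)\Big]\bigg\}^2 .
\ee
No negative powers of $\eta$ appear, so $\cG$ is regular at $\eta=0$. There the primitive of $\eta^me^{-i\lambda\eta}$ equals $-m!/(i\lambda)^{m+1}$ for $\lambda\ne0$, and it vanishes for $\lambda=0$. The primitives that we need are therefore
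\begin{align}
\int^0\Big(\tau_i^2+\frac12\Big)w_j\,d\eta&=-ik_ik_jA_{ij},\nonumber\\
\int^0w_iw_j\,d\eta&=iF(k_j,k_i),\label{prims}\\
\int^0\overline w_iw_j\,d\eta&=iF(k_j,-k_i),\nonumber
\end{align}
where
\be\label{A}
A_{ij}:=\frac{k_i}{k_j^4}-\frac{1}{2k_ik_j^2},\quad
F(k,q):=\frac{1}{k+q}+\frac{kq}{(k+q)^3},
\ee
and $F(k,-k):=0$.

We expand the square in \eqref{Kphi}. The terms $n_in_j$ do not contribute, and the mixed terms follow from the first line of \eqref{prims}. For the remaining terms we use
\be
2\re(w_iS_i)\re(w_jS_j)=\re\big(w_iw_jS_iS_j+\overline w_iw_j\overline S_iS_j\big),
\ee
together with the symmetry of $F(k_j,k_i)$ and the antisymmetry of $F(k_j,-k_i)$ in $i$ and $j$. This gives
\be\label{Gphi}
\cG(0)=\frac{\kappa H^2}{2}\sum_{i,j}\big(A_{ij}n_i+B_{ij}R_i\big)D_j ,
\ee
with $B_{ij}:=[F(k_j,k_i)+F(k_j,-k_i)]/(4k_ik_j)$, that is,
\be\label{B}
B_{ij}=\begin{cases}
\dfrac{k_j^2\,(k_j^2-5k_i^2)}{2k_i\,(k_j^2-k_i^2)^3}&\text{for }k_i\ne k_j,\\[3mm]
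\dfrac{5}{32k_j^3}&\text{for }k_i=k_j .
\end{cases}
\ee
At $\eta=0$ we have $Q_{0j}=P_j$ and $\delta Q_j=-\partial\cG/\partial X_j$. Equation \eqref{master} then yields our main result,
\begin{align}
\langle Q_j^2\rangle=\langle P_j^2\rangle_\W-\frac{H^2}{m_{\rm P}^2}\sum_i\Big\langle&(A_{ij}n_i+B_{ij}R_i)P_j^2\nonumber\\
&+(A_{ji}+B_{ji})D_iD_j\Big\rangle_\W .\label{main}
\end{align}
Inserted into \eqref{spectra}, it gives time-independent scalar and tensor spectra for any initial state, including entangled ones. The small denominators in \eqref{B} belong to the slow exchange of pairs between modes of nearly equal wave number. They drop out for states that are diagonal in the occupation numbers.

\subsection{Particular states}

For a single mode, Eq.~\eqref{Gphi} becomes $\cG(0)=g(21X^3P+11XP^3)/128$, and
\be\label{single}
\langle Q^2\rangle=\langle P^2\rangle_\W-\frac{g}{64}\big\langle63X^2P^2+11P^4\big\rangle_\W .
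\ee
Equivalently, Eqs.~\eqref{general}, \eqref{moments} and \eqref{number} hold with the constants
\be
c_0=-\frac34,\qquad c_2=\frac{11}{32},\qquad c_4=\frac{13}{32}.
\ee
The correction is negative for every state with a non-negative Wigner function, in particular for coherent, squeezed and thermal states. For a coherent state centered at $(X_c,P_c)$, it equals
\be
-\frac{g}{64}\Big[63\big(X_c^2+\tfrac12\big)\big(P_c^2+\tfrac12\big)+11\big(P_c^4+3P_c^2+\tfrac34\big)\Big].
\ee
It is also negative for every number eigenstate, for which the spectra that replace \eqref{old} are
\be\label{final}
\mathcal P_N=\mathcal P_{\rm vac}\left[2N+1-\frac34\,\frac{H^2}{m_{\rm P}^2k^3}\,(2N^2+2N+1)\right].
\ee
Here $\mathcal P_{\rm vac}$ is $GH^2/(\pi\epsilon)$ for scalars and $16GH^2/\pi$ for tensors.

For a product of number eigenstates, only the phase averages of the terms in \eqref{main} survive, and
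\begin{align}
2\langle Q_j^2\rangle={}&(2N_j+1)\bigg[1-\frac{H^2}{m_{\rm P}^2}\sum_{i\ne j}\Big(N_i+\frac12\Big)A_{ij}\bigg]\nonumber\\
&-\frac34\,\frac{H^2}{m_{\rm P}^2k_j^3}\,(2N_j^2+2N_j+1).\label{coupled}
\end{align}
This confirms the observation of \cite{BdL21} that the other modes enter at the same order. By \eqref{A}, they contribute a suppression proportional to $k_j^{-4}$ and an enhancement proportional to $k_j^{-2}$. When $\mathfrak L$ is restored, these two terms are independent of it at fixed occupation numbers, whereas the self-interaction is proportional to $(k\mathfrak L)^{-3}$.

The zero-point part of the sum grows with the number of modes. Subtracting the vacuum expectation value from $\cH_\varphi$ amounts to $n_i\to n_i-\frac12$ in \eqref{Gphi}. In \eqref{coupled} it replaces $N_i+\frac12$ by $N_i$, and the last term by $-\frac12g(3N_j^2+2N_j+1)$. The vacuum correction is then $-g/2$ for any number of modes. This is an ordering prescription and not a covariant renormalization.

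Equation \eqref{final} also limits what can be gained by exciting a mode. At a time $\xi_i\gg1$, the ratio of the energy density of the mode to that of the background is $r=2\kappa\cH/V\simeq g(2N+1)\xi_i^4$. The relative correction in \eqref{final} therefore lies between $\frac38r\xi_i^{-4}$ and $\frac34r\xi_i^{-4}$ in magnitude. It remains small for every $N$ if the mode is subdominant while it is well inside the Hubble radius.

\subsection{Non-Gaussianities}

The generator \eqref{Gphi} determines all higher correlators as well. Because it is quartic, the Moyal bracket \cite{Moyal49} terminates after two terms, and for any polynomial $O$
\begin{align}
\langle O(Q)\rangle=\Big\langle&O(P)-\sum_j\frac{\partial O}{\partial P_j}\frac{\partial\cG}{\partial X_j}\nonumber\\
&+\frac1{24}\sum_{i,j,l}\frac{\partial^3O}{\partial P_i\partial P_j\partial P_l}\frac{\partial^3\cG}{\partial X_i\partial X_j\partial X_l}\Big\rangle_\W .\label{all}
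\end{align}
Since $\cG$ is even, no bispectrum arises from a state that is invariant under a change of sign of all amplitudes. This includes all number eigenstates.

A coherent state does acquire a third cumulant. For one mode, the second term of \eqref{all} contributes $\frac34\langle\partial_P^2\delta Q\rangle_\W=-\frac{99}{256}gP_c$, and the third contributes $\frac14\langle\partial_X^3\cG\rangle_\W=\frac{63}{256}gP_c$. Hence
\be
\langle Q^3\rangle_{\rm conn}=-\frac{9}{64}\,gP_c .
\ee

In the vacuum, the connected four-point function equals, to first order, the expectation value of the normal-ordered product. It is thus determined by the four-particle part of $-i\cG|0\rangle$, which is
\be
\frac{\kappa H^2}{32}\sum_{i,j}\frac{F(k_i,k_j)}{k_ik_j}\,b_i^{\dagger2}b_j^{\dagger2}|0\rangle .
\ee
We contract this with $\frac14b_ib_jb_lb_m$ and add the complex conjugate. Each of the three pairings occurs eight times, so that
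\begin{align}
\langle Q_iQ_jQ_lQ_m\rangle_{\rm conn}={}&\frac{H^2}{8m_{\rm P}^2}\,\delta_{ij}\delta_{lm}\,\frac{k_i^2+3k_ik_l+k_l^2}{k_ik_l(k_i+k_l)^3}\nonumber\\
&+2\text{ permutations}.
\end{align}
For one mode this is $15g/64$, which also follows from \eqref{all}. An analogous homogeneous channel in the graviton trispectrum of the closed no-boundary state has recently been found by Mallik and Narain \cite{MN26}.

\section{Conclusions}

We have obtained the first quantum-gravitational correction to the de Sitter spectra for an arbitrary initial state. With the Mukhanov--Sasaki constraint it is given by \eqref{general} and \eqref{cv}. It has no dependence on the parity of the excitation number, and it grows logarithmically in every state. The growth is due to a quartic potential that is introduced by using the background equations. With the unrescaled constraint, the exact solutions freeze and the Born--Oppenheimer expansion is uniformly valid to all orders. The spectra are then given by \eqref{main}, and all higher correlators by \eqref{all}. For a single mode in a number eigenstate or a Gaussian state, the correction is a suppression of power.

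These results concern finitely many modes coupled through the scale factor, with the expansion taken at fixed $H$. The derivative couplings among inhomogeneous modes in full general relativity can contribute at the same order. Our coefficients are therefore not a complete one-loop result, and we make no statement about logarithms from graviton loops. Including those couplings and extending the analysis to slow-roll backgrounds remain open problems.

\appendix

\section{Computation of the Mukhanov--Sasaki generator}

Squaring \eqref{Y} gives
\be\label{GI}
\cG=-\frac g2\Big[I_0n^2+n\re(I_2S)+\frac18\re(I_4S^2)\Big],
\ee
where $I_0$, $I_2$ and $I_4$ are the primitives of $(\mu^2+|w|^2/8)/\tau^4$, $\mu w/\tau^4$ and $w^2/\tau^4$, respectively. With the prescription of Section II and the exponential integral $E_1$, they are
\begin{align}
I_0={}&\frac{\tau^5}{5}-\frac{2\tau^3}{3}-\frac{3}{2\tau}-\frac{1}{8\tau^3},\nonumber\\
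I_2={}&e^{-2i\tau}\Big(-\tau+i+\frac{5}{3\tau}+\frac{i}{3\tau^2}+\frac{1}{6\tau^3}\Big)\nonumber\\
&-\frac{4i}{3}E_1(2i\tau),\\
I_4={}&-e^{-4i\tau}\Big(\frac{4}{3\tau}+\frac{4i}{3\tau^2}+\frac{1}{3\tau^3}\Big)+\frac{16i}{3}E_1(4i\tau),\nonumber
\end{align}
as can be verified by differentiation.

Let $L:=\ell-i\pi/2$. As $\tau\to0^-$, we have $E_1(2i\tau)=-L+O(\tau)$ and $E_1(4i\tau)=-L-\ln2+O(\tau)$. The constant and logarithmic terms are therefore
\begin{align}
I_0&\to0,\qquad I_2\to i\Big(\frac43L-\frac{25}{9}\Big),\nonumber\\
I_4&\to i\Big(-\frac{16}{3}(L+\ln2)+\frac{112}{9}\Big).\label{fp}
\end{align}
The poles follow most easily from
\be
Y=-\frac12P^2(1+2\tau^2)+\frac43\tau^3XP+O(\tau^4),
\ee
which gives $gP^4[1/(24\tau^3)+1/(2\tau)]$. Inserting \eqref{fp} into \eqref{GI} and adding the poles yields \eqref{Gv}.

Equation \eqref{tilde} provides an independent check, because $\delta Q$ coincides with the classical first-order correction. Relative to the model of Section V, the interaction Hamiltonian per unit $\tau$ acquires the term $-\frac g2(1-\tau^2/3)(Q_0/\tau)^4$. In the notation of \eqref{GI}, that model has $I_2=i/2$ and $I_4=5i/8$ at $\tau=0$. The new term adds to these the finite parts
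\begin{align}
2\int\Big(1-\frac{\tau^2}{3}\Big)|f|^2f^2d\tau&\to i\Big(\frac43L-\frac{77}{18}\Big),\\
4\int\Big(1-\frac{\tau^2}{3}\Big)f^4d\tau&\to i\Big(-\frac{16}{3}(L+\ln2)+\frac{1139}{72}\Big).\nonumber
\end{align}
The sums differ from \eqref{fp} by $-i$ and $4i$, which changes $\delta Q$ by $gP^3/2$. The leading pole is now $gP^4/(6\tau^3)$ and contributes $-2gP^3/9$. Finally, the observable $v/a=\tanh\theta/\sqrt\kappa$ contributes $-gP^3/3$. These three terms add up to $-gP^3/18$, which is the contribution of the poles in Section III. Both routes thus give \eqref{dQv}.

\section{Proof of the freezing and of the uniform expansion}

We use a weighted version of the standard energy estimate for wave equations. Here $\cH=\cH_\varphi$, norms refer to $L^2$ in the amplitudes, and $C$ denotes constants that are independent of $\eta\in[\eta_i,0)$ and of $\kappa\le\kappa_0$. We write
\be
\cH=-\frac{H^2\eta^2}{2}\Delta+\frac{\Theta}{\eta^2},\qquad
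\Theta:=\frac{1}{2H^2}\sum_jk_j^2\varphi_j^2 ,
\ee
and $\cD:=-i\partial_\eta+\cH+\frac\kappa2\cR$, so that \eqref{exact} reads $\cD\chi=0$.

\subsection{Energy estimate}

For any function $\chi$, with $u=e^{-iT}\chi$, define
\be
\cE[\chi]^2:=\|\partial_Tu\|^2+\langle u,\Omega^2u\rangle .
\ee
Since $\Omega^2\ge1$, this norm bounds both $\|\chi\|$ and $\|\partial_Tu\|=\|\chi+i\kappa\chi'/V\|$. The operator
\be
\Omega^2=1+\frac{1}{4T^2}-\frac{\kappa}{H^2a^6}\Delta+\frac{2\kappa}{a^2}\Theta
\ee
decreases with $T$ as a quadratic form. Therefore
\be
\partial_T\cE^2\le2\re\langle\partial_Tu,(\partial_T^2+\Omega^2)u\rangle .
\ee
Now $(\partial_T^2+\Omega^2)u=(2\kappa/V)e^{-iT}\cD\chi$ and $dT/d\eta=V/\kappa$. The factors of $\kappa$ cancel, and we obtain
\be\label{energy}
\cE[\chi]'\le2\|\cD\chi\| .
\ee

For multi-indices $\alpha,\beta$ let $M_{\alpha\beta}:=\varphi^\alpha\partial^\beta$, and set
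\be
Z_s[\chi]:=\sum_{|\alpha|+|\beta|\le s}\eta^{2|\beta|}\,\cE[M_{\alpha\beta}\chi].
\ee
Let $e_j$ be the unit multi-indices. The commutator $[\cD,M_{\alpha\beta}]=[\cH,M_{\alpha\beta}]$ is a linear combination, with constant coefficients, of
\begin{align}
&\eta^2M_{\alpha-e_j,\beta+e_j},&&\eta^2M_{\alpha-2e_j,\beta},\nonumber\\
&\eta^{-2}M_{\alpha+e_j,\beta-e_j},&&\eta^{-2}M_{\alpha,\beta-2e_j}.
\end{align}
After multiplication by $\eta^{2|\beta|}$, each of these carries its own weight in $Z_s$, times either $1$ or $\eta^2$. The weights do not increase with $\eta$. Applying \eqref{energy} to each $M_{\alpha\beta}\chi$ thus gives
\be\label{gronwall}
Z_s'\le CZ_s+2\sum_{|\alpha|+|\beta|\le s}\eta^{2|\beta|}\|M_{\alpha\beta}\cD\chi\| .
\ee
The interval $[\eta_i,0)$ is finite. By Gronwall's inequality, every solution of $\cD\chi=0$ therefore satisfies $Z_s(\eta)\le CZ_s(\eta_i)$.

For compactly supported smooth data, the linear hyperbolic equation \eqref{osc} has a smooth solution of compact support at each time, which justifies these manipulations. The bound then extends existence and the estimates to Schwartz data by approximation.

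\subsection{Proof of (i)}

Let $\cD\chi=0$. Then $\|\varphi^\alpha\chi\|$ is bounded for every $\alpha$, and \eqref{energy} gives
\be
\cE[\partial_j\chi]'\le\frac{2k_j^2}{H^2\eta^2}\,\|\varphi_j\chi\| .
\ee
Hence $\|\nabla\chi\|\le C/|\eta|$, where $C$ now also depends on the data. From \eqref{rho} and an integration by parts,
\be
\frac{d}{d\eta}\int O\rho=H^2\eta^2\int\nabla O\cdot\im(\overline\chi\,\nabla\chi).
\ee
By the Cauchy--Schwarz inequality, the right-hand side is at most $C|\eta|$ in magnitude. So $\int O\rho$ converges, with a remainder of order $\eta^2\propto a^{-2}$.

\subsection{Proof of (ii)}

Write $\chi_l=e^{i\Theta/\eta}\Phi_l$. Conjugation with this phase transforms the operators in \eqref{series} as follows:
\begin{align}
-i\partial_\eta+\cH\to{}&-i\partial_\eta+\frac{H^2}{2}\big(-i\eta\nabla+\nabla\Theta\big)^2,\nonumber\\
\cR\to{}&H^2\Big[\eta^4\partial_\eta^2+(4\eta^3-2i\eta^2\Theta)\partial_\eta\nonumber\\
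&\qquad-2i\eta\Theta-\Theta^2+\frac94\eta^2\Big].
\end{align}
All coefficients are now polynomials in $\eta$. The first line contains a real quadratic Hamiltonian that is smooth on the closed interval $[\eta_i,0]$. Its propagator is a smooth family of metaplectic operators, and these map the Schwartz space continuously to itself \cite{Fol89}. By Duhamel's formula and induction on $l$, each $\Phi_l$ is a smooth function on $[\eta_i,0]$ with values in the Schwartz space.

In the density \eqref{rho} the phase cancels, and $V^{-1}\partial_\eta$ becomes $H^2(\eta^4\partial_\eta-i\eta^2\Theta)$. This proves the first claim of (ii).

The difference $\delta:=\chi-\chi^{[m]}$ has vanishing Cauchy data and obeys
\be
\cD\delta=-\tfrac12\kappa^{m+1}\cR\chi_m .
\ee
The function $\cR\chi_m$ is $e^{i\Theta/\eta}$ times a Schwartz function whose seminorms are bounded on $[\eta_i,0]$. Each derivative of the phase costs one factor $1/|\eta|$, which the weights absorb. The source in \eqref{gronwall} is therefore at most $C\kappa^{m+1}$, and Gronwall's inequality gives $Z_s[\delta]\le C\kappa^{m+1}$. Likewise $Z_s[\chi]\le C$, because the Cauchy data are bounded for $\kappa\le\kappa_0$.

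Finally, $\int O\rho=\re\langle O\chi,\chi+i\kappa\chi'/V\rangle$ is a quadratic form in $\chi$. For $s\ge\deg O$, the associated bilinear form is bounded by a constant times the product of the norms $Z_s$ of its arguments. The left-hand side of \eqref{uniform} is thus at most
\be
C\,Z_s[\delta]\,\big(Z_s[\chi]+Z_s[\delta]\big)\le C\kappa^{m+1},
\ee
which completes the proof.

\end{document}
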